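\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\allowdisplaybreaks

\title[False theta functions and Argyres--Douglas quivers]{Higher rank false theta functions and the elliptic hypergeometric integrals of Argyres--Douglas quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
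Two families of special unitary quiver gauge theories with $\mathcal N=1$ supersymmetry are conjectured to flow to generalized Argyres--Douglas theories. This predicts that certain elliptic hypergeometric integrals specialize to $q$-series proposed by Buican and Nishinaka. We prove this prediction for both families and for quivers of every length and rank. The Fourier coefficients of the specialized integrals are given by higher rank false theta functions.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Elliptic hypergeometric integrals are contour integrals of quotients of the \emph{elliptic gamma function}
\begin{equation}\label{gamma}
\Gamma(x):=\prod_{i,j\geq0}\frac{1-p^{i+1}q^{j+1}x^{-1}}{1-p^iq^jx}\qquad(|p|,|q|<1).
\end{equation}
They occur in physics as superconformal indices of four-dimensional gauge theories. For a theory with $\mathcal N=2$ supersymmetry the index involves a third parameter $t$, and at $t=q$ it no longer depends on $p$. The resulting $q$-series is called the \emph{Schur index} \cite{GRRY}. If the Lagrangian has $\mathcal N=2$ supersymmetry, then $p$ already cancels from the integrand. Maruyoshi and Song \cite{MS1,MS2} (see also \cite{AMS}) found Lagrangians with only $\mathcal N=1$ supersymmetry which appear to flow to $\mathcal N=2$ theories of Argyres--Douglas type. Here the integrand does depend on $p$, so that the predicted value at $t=q$ is a non-trivial integral evaluation.

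Agarwal, Sciarappa, and Song \cite{ASS} and, independently, Benvenuti and Giacomelli \cite{BG} extended this construction to quivers. They conjectured that two families of special unitary quivers flow to the theories of type $(A_{k-1},A_{km-1})$ and $(I_{k,km},S)$. To write down the indices, fix integers $k\geq2$, $m\geq1$, and $c\in\{0,1\}$, where $c=0$ gives the first family and $c=1$ the second. Throughout we set
\[
r:=m+1,\qquad N_a:=am+c,\qquad v:=\left(\frac{pq}s\right)^{\frac12},\qquad u:=vs^{\frac{1-N_k}2},\qquad t^{\frac12}:=vs^{-\frac m2},
\]
where $0<|s|<1$ and $|u|<1$. We write $(x;q)_n:=\prod_{j=0}^{n-1}(1-xq^j)$, $\Gamma(yx^{\pm1}):=\Gamma(yx)\Gamma(yx^{-1})$, and
\[
C:=(p;p)_\infty(q;q)_\infty\Gamma(s),\qquad
\mathcal M:=\frac{\prod_{j=2}^{N_k}\Gamma(s^j)}{\prod_{a=1}^k\prod_{j=2}^{\min(N_a,r)}\Gamma(s^j)}.
\]
The fields and decoupled operators listed in \cite[Section 3]{ASS} then give the index
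\begin{multline}\label{index}
\mathcal I_c(\bs\zeta):=\mathcal M\prod_{a=1}^{k-1}\frac{C^{N_a-1}}{N_a!}
\int\prod_{a=1}^{k-1}\prod_{i\neq j}\frac{\Gamma(sx_{a,i}/x_{a,j})}{\Gamma(x_{a,i}/x_{a,j})}\\
\times\prod_{a=0}^{k-2}\prod_{i,j}\Gamma\left(v(x_{a,i}/x_{a+1,j})^{\pm1}\right)\prod_i\Gamma\left(ux_{k-1,i}^{\pm1}\right)d\bs x.
\end{multline}
The variables $x_{a,i}$ ($0\leq a\leq k-1$, $1\leq i\leq N_a$) run over the unit circle subject to $\prod_ix_{a,i}=\zeta_a$, and $d\bs x$ is the invariant probability measure. Here $\bs\zeta=(\zeta_0,\dots,\zeta_{k-1})$ with $|\zeta_a|=1$, and $\zeta_0$ is absent if $c=0$. The specialization $t=q$ is
\begin{equation}\label{schur}
p^{\frac12}=s^{\frac r2},\qquad 0<|s|<1,\qquad 0<|q|<|s|^{N_k-r}.
\end{equation}

On the Argyres--Douglas side, formulas for the Schur indices were proposed by Buican and Nishinaka \cite{BN}. Let $P$ be the weight lattice of $\mathfrak{sl}_k$, with dominant weights $P_+$, simple roots $\alpha_a$ of square length two, fundamental weights $\omega_a$, and Weyl vector $\rho$. Let $\chi_\Lambda$ be the irreducible character of highest weight $\Lambda$, and let $\operatorname{mult}_\Lambda(\mu)$ be its weight multiplicities. With $\bs\zeta^\mu:=\prod_{a=1}^{k-1}\zeta_a^{(\mu,\alpha_a)}$, the formulas of \cite{BN} are built from
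\[
f_\Lambda(\bs\zeta;q):=\frac{q^{\frac r2(\Lambda,\Lambda+2\rho)}}{(q;q)_\infty^{k-1}}\sum_{\mu\in P}\operatorname{mult}_\Lambda(\mu)\,q^{-\frac r2|\mu|^2}\bs\zeta^\mu.
\]

Taken together, these conjectures predict the value of \eqref{index} under \eqref{schur}. The evidence for the flows in \cite{ASS} consists of matching central charges and Coulomb branch spectra. For $k=2$, where there is a single gauge group, the indices were tested by series expansion in \cite{AMS,MS1,MS2}, and Huang, Ren, and Wang \cite{HRW} recently evaluated their limit $q\to0$. We are not aware of an earlier proof of the prediction for the quivers with several gauge groups. In this paper we prove it for all $k$ and $m$.

\begin{theorem}\label{main1}
Under \eqref{schur}, we have
\[
\mathcal I_0(\bs\zeta)=\frac1{(q;q)_\infty^{k-1}}\sum_{\Lambda\in P_+}q^{-(\Lambda,\rho)}\prod_{\alpha>0}\left(1-q^{(\Lambda+\rho,\alpha)}\right)f_\Lambda(\bs\zeta;q).
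\]
\end{theorem}

The right-hand side is \cite[(1.3)]{BN}. In particular, the integral is independent of $p$ and invariant under the Weyl group $S_k$. By a result of Creutzig \cite{Cr}, it is therefore the normalized character of the logarithmic vertex algebra $\mathcal B(r)_{A_{k-1}}$. For the second family we obtain \cite[(1.6)]{BN} with a simple puncture.

\begin{theorem}\label{main2}
Under \eqref{schur} and for $|y|=1$, we have
\[
\mathcal I_1\left(y^k,y^{k-1}\zeta_1,\dots,y\zeta_{k-1}\right)=\frac{\sum_{\Lambda\in P_+}\chi_\Lambda(h)f_\Lambda(\bs\zeta;q)}{\big(q^{\frac k2}y^k;q\big)_\infty\big(q^{\frac k2}y^{-k};q\big)_\infty\prod_{j=1}^{k-1}(q^j;q)_\infty},
\]
where $h:=\operatorname{diag}\big(y^{k-1},y^{-1}q^{1-\frac k2},y^{-1}q^{2-\frac k2},\dots,y^{-1}q^{\frac k2-1}\big)$.
\end{theorem}

Both results follow from one formula, which expresses the Fourier coefficients of $\mathcal I_c$ through false theta functions of rank $k-1+c$. Bold letters such as $\bs d$ and $\bs\ell$ denote vectors indexed by $0\leq a\leq k-1$. If $c=0$, then we always take $d_0=\ell_0=0$. Define $e_a:=\frac12(k-a)N_a$,
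\[
Q(\bs d):=r\binom{d_0+1}2+\sum_{a=1}^{k-1}d_a(d_a-d_{a-1}+m),
\]
and integers $E(\bs d)$ by
\begin{equation}\label{defE}
\sum_{\bs d\geq\bs0}E(\bs d)\bs T^{\bs d}:=\prod_{b=0}^{k-1}\frac1{(1+T_0\cdots T_b)^c}\prod_{1\leq a\leq b\leq k-1}\frac{1-T_a\cdots T_b}{1-(T_a\cdots T_b)^r}.
\end{equation}
We write $\coeff_{\bs\ell}$ for the coefficient of $\prod_a\zeta_a^{\ell_a}$.

\begin{theorem}\label{main3}
Under \eqref{schur}, we have for every integral vector $\bs\ell$
\[
\coeff_{\bs\ell}\mathcal I_c=\frac{q^{\bs\ell\cdot\bs e}}{(q;q)_\infty^{2(k-1+c)}}\sum_{\bs d\geq\bs0}E(\bs d)\,q^{\frac{Q(\bs d)}r+\bs\ell\cdot\bs d}.
\]
\end{theorem}

The proof has two parts. We first expand the Fourier coefficients into a series of residues, each of which splits into theta functions of nome $p$ and of nome $q$. Such factorizations are familiar in physics \cite{NP,Pe,Yo}, and so is the cancellation of repeated poles by antisymmetry (see for instance \cite[Appendix A]{CDZ}). We give a complete proof for our integrals. The theta quotients which arise are the elliptic genera of M-strings \cite{HIKLV}. Under \eqref{schur} those of nome $q$ vanish, and those of nome $p$ become Jacobi forms evaluated at a torsion point. In the second part we show that these values are constant, a phenomenon reminiscent of the rigidity of elliptic genera \cite{BT}. Here it is forced by the holomorphy of \eqref{index} at $q=0$.

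Section 2 collects what we need about special functions and partitions. The residue expansion is proved in Section 3. In Section 4 we evaluate the Jacobi forms and deduce Theorem \ref{main3}, and in Section 5 we derive Theorems \ref{main1} and \ref{main2} from it.

\section{Special functions and partitions}

\subsection{Theta and gamma functions}
Let $\theta(x;p):=(x;p)_\infty(px^{-1};p)_\infty$ and, for $p=e^{2\pi i\tau}$,
\begin{equation}\label{jacobi}
\vartheta(z;\tau):=-ip^{\frac18}(p;p)_\infty e^{-\pi iz}\theta\left(e^{2\pi iz};p\right).
\end{equation}
We use the classical transformations
\begin{equation}\label{thetatrans}
\vartheta(z+1;\tau)=\vartheta(-z;\tau)=-\vartheta(z;\tau),\qquad
\vartheta\left(\frac z\tau;-\frac1\tau\right)=-i\sqrt{-i\tau}\,e^{\frac{\pi iz^2}\tau}\vartheta(z;\tau).
\end{equation}
The function $\Gamma$ is symmetric in $p$ and $q$, and satisfies $\Gamma(qx)=\theta(x;p)\Gamma(x)$ and $\Gamma(x)\Gamma(pq/x)=1$. Put
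\[
G(x):=\frac{\Gamma(x)}{\Gamma(sx)},\qquad g(x):=\frac1{G(x)G(x^{-1})}=\Gamma\left(sx^{\pm1}\right)\theta(x;p)\theta\left(x^{-1};q\right).
\]
Then $G(vx)=\Gamma(vx^{\pm1})$. From $\theta(px;p)=-x^{-1}\theta(x;p)$ we get, for $i,j\in\Z$,
\begin{equation}\label{exchange}
G(x)G\left(p^iq^jx\right)=s^{ij}G\left(p^ix\right)G\left(q^jx\right).
\end{equation}
Let $\Gamma^*(x)$ and $G^*(x)$ be the leading Laurent coefficients of $\Gamma(xe^{-\varepsilon})$ and $G(xe^{-\varepsilon})$ at $\varepsilon=0$. Then \eqref{exchange} also holds for $G^*$, and $G^*(1)=C^{-1}$.

We call $(p,q)\in(0,1)^2$ \emph{Diophantine} if $|i\log p+j\log q|\gg(|i|+|j|)^{-2}$ for $(i,j)\in\Z^2\setminus\{(0,0)\}$. For fixed $p$ this holds for almost all $q$, and it is preserved by $q\mapsto pq$.

\begin{lemma}\label{growth}
Let $0<p,q<1$ and $0<\delta\leq1$. Write $G(x)$ as a product using \eqref{gamma}, and delete any set of factors $1-y$ with $|y|=1$. If all remaining factors satisfy $|1-y|\geq\delta$, then the resulting number $\widetilde G(x)$ satisfies
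\[
\log\big|\widetilde G(x)\big|=\frac{\log|s|}{2\log p\log q}\log^2|x|+O\left(\left(1+\big|\log|x|\big|\right)\log\frac2\delta\right).
\]
The implied constant depends only on $p$, $q$, and $|s|$.
\end{lemma}

\begin{proof}
Let $A:=-\log p$, $A':=-\log q$, and $X:=\log|x|$. The difference between $\log|1-y|$ and $\max(\log|y|,0)$ is $O(\log\frac2\delta)$ if $\frac12\leq|y|\leq2$, and $O(\min(|y|,|y|^{-1}))$ otherwise. There are $O(1+|X|+|n|)$ factors with $n\leq\log|y|\leq n+1$. So we may replace $\log|1-y|$ by $\max(\log|y|,0)$ throughout. Next,
\[
\sum_{i,j\geq0}\max(X-iA-jA',0)=\frac{\max\big(X+\frac{A+A'}2,0\big)^3}{6AA'}+O(1+|X|).
\]
Indeed, the main term is the corresponding integral over $i,j\geq-\frac12$, and the midpoint rule is exact on all unit squares which miss the line $iA+jA'=X$. Thus $\Gamma(x)$ contributes $-(X+\frac{A+A'}2)^3/(6AA')$. Subtracting the contribution of $\Gamma(sx)$ gives the result.
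\end{proof}

\subsection{Sums over partitions}
For a partition $\lambda$ with conjugate $\lambda'$, let $V_\lambda:=\sum_{(i,j)\in\lambda}q^{j-1}s^{1-i}$. A bar denotes the inversion of all variables in a Laurent polynomial. We need the identity (see the proof of \cite[Theorem 2.11]{NY})
\begin{equation}\label{hook}
\begin{split}
H(\lambda,\nu)&:=V_\nu+\frac sq\overline{V_\lambda}-(1-s)\left(1-q^{-1}\right)V_\nu\overline{V_\lambda}\\
&\phantom{:}=\sum_{(i,j)\in\nu}q^{\nu_i-j}s^{\lambda'_j-i+1}+\sum_{(i,j)\in\lambda}q^{j-\lambda_i-1}s^{i-\nu'_j}.
\end{split}
\end{equation}
Let $\bs\lambda=(\lambda^{(0)},\dots,\lambda^{(k-1)})$ be a tuple of partitions, and let $|\bs\lambda|$ be its vector of sizes. Put $\lambda^{(-1)}=\lambda^{(k)}:=\emptyset$, $V_a:=V_{\lambda^{(a)}}$, $m_0:=c$, and $m_a:=m$ for $a\geq1$. Define
\begin{align}
U_{\bs\lambda}(q,s)&:=\sum_{a=0}^ks^{m_a}H\left(\lambda^{(a-1)},\lambda^{(a)}\right)-\sum_{a=0}^{k-1}H\left(\lambda^{(a)},\lambda^{(a)}\right)\label{U1}\\
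&\phantom{:}=\sum_{a=0}^{k-1}\left((s^{m_a}-1)V_a+\frac sq(s^m-1)\overline{V_a}-(1-s)\left(1-q^{-1}\right)(s^mV_{a+1}-V_a)\overline{V_a}\right).\label{U2}
\end{align}
Writing $U_{\bs\lambda}=\sum_{n,j}U_{n,j}q^ns^j$, we set
\[
W_{\bs\lambda}(q,s;p):=\prod_{n,j}\theta\left(q^ns^j;p\right)^{U_{n,j}},\qquad Z_{\bs d}(q,s;p):=\sum_{|\bs\lambda|=\bs d}W_{\bs\lambda}(q,s;p).
\]
We call $\bs\lambda$ \emph{nested} if $\lambda^{(a)}_{i+m_a}\leq\lambda^{(a-1)}_i$ for all $i\geq1$ and $0\leq a\leq k-1$. In this case $\lambda^{(a)}$ has at most $N_a$ parts.

\begin{lemma}\label{qfree}
If $\bs\lambda$ is nested, then $U_{0,0}=0$ and $\sum_{r\mid j}U_{0,j}\geq0$. Otherwise $W_{\bs\lambda}=0$.
\end{lemma}

\begin{proof}
By \eqref{hook}, the terms of $s^{m_a}H(\lambda,\nu)$ which are free of $q$ come from the last boxes of the rows of $\nu$. The rows of length $n$ give the consecutive exponents
\[
m_a+\lambda'_n+1-i\qquad(\nu'_{n+1}<i\leq\nu'_n).
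\]
The corresponding exponents in $H(\nu,\nu)$ are $1,2,\dots,\nu'_n-\nu'_{n+1}$. The first list has the same length as the second, so it contains at least as many multiples of $r$.

For $(\lambda,\nu)=(\lambda^{(a-1)},\lambda^{(a)})$, nestedness says that $\nu'_n\leq\lambda'_n+m_a$ for all $n$. If this holds, then all of the exponents are positive. If it fails, then the largest offending $n$ gives an exponent zero in the first list, and $W_{\bs\lambda}$ has the factor $\theta(1;p)=0$.
\end{proof}

At $p=0$ the generating function of the $Z_{\bs d}$ is a known product. Here $\Exp[F]:=\exp(\sum_{n\geq1}\frac1nF_n)$, where $F_n$ arises from $F$ by raising all variables to the $n$-th power.

\begin{lemma}\label{strip}
As formal power series in $\bs T$, we have
\[
\sum_{\bs d\geq\bs0}Z_{\bs d}(q,s;0)\bs T^{\bs d}=\Exp\left[\frac{s^r-q}{1-q}\sum_{0\leq a\leq b\leq k-1}\frac{1-s^{m_a}}{1-s}s^{m(b-a)}T_a\cdots T_b\right].
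\]
\end{lemma}

\begin{proof}
Let $\mathsf P$ and $\mathsf Q$ be the skew Macdonald functions with parameters $(q,s)$, in plethystic notation. For a sum $F$ of monomials $x$, put $\langle F\rangle:=\prod_x(1-x)$. Let $\mathsf c_\nu:=\prod_{(i,j)\in\nu}s^{1-i}(1-q^{\nu_i-j}s^{\nu'_j-i+1})$. We use the following summation formula of Warnaar \cite{Wa} (see also \cite{ARW}, and \cite{CNO} for its vertex operator form), written here in terms of arms and legs:
\[
\sum_\eta M^{|\eta|}\,\mathsf Q_{\lambda/\eta}\left[\frac{Ms-q}{1-s}\right]\mathsf P_{\nu/\eta}\left[\frac{1-M}{1-s}\right]=\frac{\mathsf c_\lambda}{\mathsf c_\nu}\frac{\langle MH(\lambda,\nu)\rangle}{\langle H(\lambda,\lambda)\rangle}.
\]
The product of the right-hand sides for $(\lambda,\nu,M)=(\lambda^{(a-1)},\lambda^{(a)},s^{m_a})$, $0\leq a\leq k$, is $W_{\bs\lambda}(q,s;0)$. We sum over $\lambda^{(0)},\lambda^{(1)},\dots$ in turn, using \cite[Section VI.7]{Ma}
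\[
\sum_\lambda\mathsf P_\lambda[X]\mathsf Q_{\lambda/\eta}[Y]=\Exp\left[\frac{1-s}{1-q}XY\right]\mathsf P_\eta[X],\qquad\sum_\eta\mathsf P_\eta[X]\mathsf P_{\nu/\eta}[Y]=\mathsf P_\nu[X+Y].
\]
When $\lambda^{(b)}$ is reached, it carries the weight $\mathsf P_{\lambda^{(b)}}[T_bX_b]$, where $X_0=\frac{1-s^c}{1-s}$ and $X_{b+1}=s^mT_bX_b+\frac{1-s^m}{1-s}$. Summing over it produces the factor $\Exp[\frac{s^r-q}{1-q}T_bX_b]$. The product of these factors is as stated.
\end{proof}

\section{Fourier coefficients of the integrals}

Let $B$ be the symmetric bilinear form with
\[
B(\bs d,\bs d):=rd_0^2+2\sum_{a=1}^{k-1}d_a(d_a-d_{a-1}).
\]
It is positive definite because $r\geq2$. Our goal in this section is the following expansion.

\begin{proposition}\label{factor}
Let $(p,q)$ be Diophantine, $0<|s|<1$, $0<\arg s<N_k^{-1}$, and $|u|<1$. Then
\[
\coeff_{\bs\ell}\mathcal I_c=\frac{t^{\bs\ell\cdot\bs e}}{\left((p;p)_\infty(q;q)_\infty\Gamma(s^r)\right)^{k-1+c}}\sum_{\bs\lambda,\bs\nu}q^{\bs\ell\cdot|\bs\lambda|}p^{\bs\ell\cdot|\bs\nu|}s^{B(|\bs\lambda|,|\bs\nu|)}W_{\bs\lambda}(q,s;p)W_{\bs\nu}(p,s;q),
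\]
where the sum runs over pairs of nested tuples and converges absolutely.
\end{proposition}

We keep these hypotheses in the next two subsections. They imply that the numbers $s^jp^{n_1}q^{n_2}$ with $|j|\leq N_k+2$ are pairwise distinct. Put $x_{k,j}:=s^{j-\frac{N_k+1}2}$ for $1\leq j\leq N_k$, and
\[
\Phi(\bs x):=\prod_{a=0}^{k-1}C^{N_a}\prod_ix_{a,i}^{\ell_a}\,\frac{\prod_{i,j}G(vx_{a+1,j}/x_{a,i})}{\prod_{i\neq j}G(x_{a,j}/x_{a,i})}.
\]
The product $\prod_jG(vx_{k,j}/x)$ telescopes to $\Gamma(ux^{\pm1})$, and $\mathcal I_c$ is invariant under inverting all $\zeta_a$. Hence
\begin{equation}\label{defJ}
\coeff_{\bs\ell}\mathcal I_c=\frac{\mathcal M}{C^{k-1+c}}J,\qquad J:=\frac1{N_0!\cdots N_{k-1}!}\int_{|x_{a,i}|=1}\Phi(\bs x)\prod_{a,i}\frac{dx_{a,i}}{2\pi ix_{a,i}}.
\end{equation}
We refer to $x_{a,1},\dots,x_{a,N_a}$ as the variables of \emph{node} $a$. Since $N_{a-1}+N_{a+1}=2N_a$ for $1\leq a\leq k-1$, any real numbers $y_{a,i}$ with $y_{k,j}=0$ satisfy
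\begin{equation}\label{balance}
\sum_{a=0}^{k-1}\bigg(\sum_{i,j}(y_{a+1,j}-y_{a,i})^2-\sum_{i,j}(y_{a,j}-y_{a,i})^2\bigg)=B(\bs\Sigma,\bs\Sigma),\qquad\Sigma_a:=\sum_iy_{a,i}.
\end{equation}

\subsection{Shrinking the contours}
We order $\N_0^2$ componentwise and write $\vee$ for the componentwise maximum. A \emph{site} is a triple $(a,i,\pi)$ with $0\leq a\leq k-1$, $0\leq i\leq N_k+1$, and $\pi\in\N_0^2$, whose \emph{position}
\[
v^{k-a}s^{i-\frac{N_k+1}2}p^{\pi_1}q^{\pi_2}
\]
lies in the open unit disc. The last condition is automatic for $i\geq1$. We list the sites by weakly decreasing modulus of their positions, and let $D$ be a finite initial segment of this list. For $X\subset D$, put $X_{a,i}:=\{\pi:(a,i,\pi)\in X\}$. We also put $X_{k,i}:=\{(0,0)\}$ for $1\leq i\leq N_k$. All other $X_{a,i}$ are empty.

\begin{definition}
A \emph{$D$-configuration} is a set $X\subset D$ of sites with $1\leq i\leq N_k$, at most $N_a$ of which belong to node $a$, such that the following hold for $0\leq a\leq k-1$.
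\begin{enumerate}
\item[(C1)] Each element of $X_{a,i}$ is greater than or equal to some element of $X_{a+1,i}$ and, if $i\geq2$, to some element of $X_{a,i-1}$.
\item[(C2)] If $\sigma\neq\sigma'$ lie in $X_{a,i}$, then $(a,i,\sigma\vee\sigma')\notin D$.
\end{enumerate}
\end{definition}

For a set $X$ of sites we define $\Phi_X$ as follows. For every site of $X$, substitute its position for one variable of its node in $\Phi$. The two factors which join two elements of the same $X_{a,i}$ are read together as a value of $g$. Every other factor $G$ with constant argument is read as $G^*$. The remaining variables are called \emph{free}.

We integrate the free variables of node $a$ over a simple closed curve around $0$ which encloses the position of a site of node $a$ exactly if that site is not in $D$. All of these curves are taken in one thin annulus in the closed unit disc. Let $J_X(D)$ be the integral of $\Phi_X$ with respect to $\prod\frac{dx}{2\pi ix}$, divided by the factorial of the number of free variables of each node.

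\begin{lemma}\label{shrink}
For every $D$ we have $J=\sum_XJ_X(D)$, where $X$ runs through the $D$-configurations.
\end{lemma}

\begin{proof}
Since $|s|,|v|<1$, the factors joining two free variables are regular in a thin annulus. In a free variable, the remaining factors of $\Phi_X$ have no poles on or inside the curves other than positions of sites. So all curves may be shrunk together as long as no site is crossed. This proves the claim for $D=\emptyset$. Assume it for $D$, let $(a,i,\pi)$ be the next site, and let $D':=D\cup\{(a,i,\pi)\}$. We push the curve of node $a$ across the position $\xi$ of this site.

\medskip\noindent\emph{Step 1: The order of the pole.}
Let $X$ be a $D$-configuration with a free variable $x$ of node $a$. Let $n_{b,j}$ and $n^-_{b,j}$ count the elements of $X_{b,j}$ which are $\leq\pi$ and $\leq\pi-(1,1)$, respectively. By \eqref{gamma} and $sv^2=pq$, the order of the pole of $\Phi_X$ at $x=\xi$ is
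\begin{equation}\label{order}
\left(n_{a+1,i}+n_{a,i-1}-n_{a+1,i-1}\right)-\left(n_{a,i}-n^-_{a,i}\right)-\left(n^-_{a-1,i}+n^-_{a,i+1}-n^-_{a-1,i+1}\right).
\end{equation}
The terms $n$ come from poles of gamma functions with $x$ in the denominator of the argument. The terms $n^-$ come from zeros of gamma functions with $x$ in the numerator of the argument.

Apart from $n_{a,i}$, each number in \eqref{order} is at most one. Indeed, $|s|,|v|<1$ and $sv^2=pq$ show that the maximum of two elements counted by it would give a site of modulus larger than $|\xi|$, contradicting (C2). By (C1), the first bracket is therefore at most one, and the other two are non-negative. So the pole is at most simple, and it is present exactly if the following hold.
\begin{enumerate}
\item[(P1)] We have $n_{a+1,i}=1$ and, if $i\geq2$, also $n_{a,i-1}=1$.
\item[(P2)] We have $n_{a,i}=n^-_{a,i}$.
\item[(P3)] We have $n^-_{a-1,i}=n^-_{a,i+1}=0$.
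\end{enumerate}
In this case $1\leq i\leq N_k$ and $n^-_{a-1,i+1}=0$. Writing $x=\xi e^\varepsilon$, we see that the residue of $\Phi_X\frac{dx}x$ is $\Phi_{X^+}$, where $X^+:=X\cup\{(a,i,\pi)\}$. As $g$ has a double zero at $1$, no second variable has a pole at $\xi$ afterwards. By symmetry in the free variables,
\[
J_X(D)=J_X(D')+J_{X^+}(D').
\]
If there is no pole, or no free variable of node $a$, then $J_X(D)=J_X(D')$.

The $D'$-configurations which contain the new site are exactly the sets $X^+$ with $n_{a,i}=0$; note that (P2) and (P3) are automatic in this case. The other $D'$-configurations are the $D$-configurations in which no two elements of $X_{a,i}$ have maximum $\pi$. It remains to cancel the terms
\begin{enumerate}
\item[(I)] $J_{X^+}(D')$, where $\Phi_X$ has a pole at $\xi$ and $n_{a,i}=1$,
\item[(II)] $J_Y(D')$, where $Y$ is a $D$-configuration and two elements of $Y_{a,i}$ have maximum $\pi$.
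\end{enumerate}

\medskip\noindent\emph{Step 2: A bijection.}
In case (I), let $\sigma\leq\pi-(1,1)$ be the element counted by $n_{a,i}$. Replace it in $X$ by the two elements $\sigma':=(\sigma_1,\pi_2)$ and $\sigma'':=(\pi_1,\sigma_2)$, and call the result $Y$. Both lie between $\sigma$ and $\pi$, and $\sigma'\vee\sigma''=\pi$. Hence $Y\subset D$ satisfies (C2), and $\sigma'$ and $\sigma''$ satisfy (C1). By (P3), an element of $X_{a-1,i}$ or $X_{a,i+1}$ which is $\geq\sigma$ is also $\geq\sigma'$ or $\geq\sigma''$. So $Y$ is as in (II).

Conversely, let $Y$ be as in (II). Any two elements of $Y_{a,i}$ below $\pi$ have maximum $\pi$ by (C2). Hence there are exactly two such elements, and they have the form $\sigma'$, $\sigma''$ for some $\sigma\leq\pi-(1,1)$. Replace them by $\sigma$ to get $X$. By Step 1, each of $Y_{a+1,i}$ and $Y_{a,i-1}$ has at most one element below $\pi$. That element lies below both $\sigma'$ and $\sigma''$, hence below $\sigma$. This gives (C1) and (P1). Any other $\kappa\in Y_{a,i}$ is not below $\pi$, so $\kappa\vee\sigma$ equals $\kappa\vee\sigma'$ or $\kappa\vee\sigma''$. This gives (C2) and (P2). Finally, $Y_{a,i}$ has no element $\leq\pi-(1,1)$, so (C1) for $Y$ gives (P3). The two constructions are inverse to each other.

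\medskip\noindent\emph{Step 3: The sign.}
We claim that $\Phi_{X^+}=-\Phi_Y$. Let $(j_1,j_2):=\pi-\sigma$. Since $N_a\geq2$, we have $a\geq1$. The monomial $\prod x_{a,i}^{\ell_a}$ is the same in both functions. By \eqref{exchange}, each variable of nodes $a\pm1$ contributes $s^{j_1j_2}$ to $\Phi_{X^+}/\Phi_Y$, and each of the other $N_a-2$ variables of node $a$ contributes $s^{-2j_1j_2}$. As $N_{a-1}+N_{a+1}=2N_a$, the total is $s^{4j_1j_2}$. Again by \eqref{exchange}, the exchanged pair itself contributes
\[
\frac{g(p^{j_1}q^{j_2})}{g(p^{j_1}q^{-j_2})}=s^{-4j_1j_2}\lim_{x\to1}\frac{g(q^{j_2}x)}{g(q^{j_2}x^{-1})}=-s^{-4j_1j_2},
\]
because $g$ has a simple zero at $q^{j_2}$. So the terms (I) and (II) cancel, which completes the induction.
\end{proof}

\subsection{Summing the residues}

\begin{proof}[Proof of Proposition \ref{factor}]
We apply Lemma \ref{shrink} with all curves equal to $|x|=e^{-R}$. Only $O(R^2)$ zeros and poles of the gamma functions involving one free variable can come near this circle. So we may let $R\to\infty$ through values for which all factors $1-y$ of these gamma functions are $\gg R^{-2}$ on the circle. The gamma functions with constant argument have factors $1-s^jp^{n_1}q^{n_2}$ with $|j|\leq N_k$. Those which do not vanish are also $\gg R^{-2}$, by the assumption on $\arg s$ if $j\neq0$ and by the Diophantine condition if $j=0$. The factors joining two free variables are bounded. Lemma \ref{growth} and \eqref{balance} now give
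\begin{equation}\label{decay}
\log|\Phi_X|\leq\frac{\log|s|}{2\log p\log q}B(\bs\Sigma,\bs\Sigma)+O(R\log R),\qquad\Sigma_a=\sum_i\log|x_{a,i}|.
\end{equation}
All $\log|x_{a,i}|$ are negative, so $B(\bs\Sigma,\bs\Sigma)\gg\max_{a,i}\log^2|x_{a,i}|$.

If $X$ leaves a variable free, then that variable has modulus $e^{-R}$. If some $X_{a,i}$ has two elements, then by (C2) one of their positions is $O(e^{-R/2})$. There are only $R^{O(1)}$ configurations, so by \eqref{decay} those of these two kinds contribute $o(1)$ in total.

In every other configuration, (C1) shows that $X_{a,i}$ has one element for $1\leq i\leq N_a$ and is empty otherwise. We write this element as $\big(\nu^{(a)}_{N_a+1-i},\lambda^{(a)}_{N_a+1-i}\big)$. Then (C1) says precisely that $\bs\lambda$ and $\bs\nu$ are nested tuples of partitions. Denote the constant $\Phi_X$ by $\Phi_{\bs\lambda,\bs\nu}$. For it, \eqref{decay} holds with $R=2+\max|\log|x_{a,i}||$. Hence $J=\sum\Phi_{\bs\lambda,\bs\nu}$, with absolute convergence.

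It remains to compute the terms. Consider the Laurent polynomials
\[
Y_a:=\sum_{i=1}^{N_a}s^{N_a+1-i}p^{\nu^{(a)}_i}q^{\lambda^{(a)}_i},\qquad\mathcal A_{\bs\lambda,\bs\nu}:=\sum_{a=0}^{k-1}(Y_{a+1}-Y_a)\overline{Y_a},
\]
and write $G^*[\sum_xn_xx]:=\prod_xG^*(x)^{n_x}$, where $x$ runs through monomials. Using $C=G^*(1)^{-1}$, we find
\[
\Phi_{\bs\lambda,\bs\nu}=t^{\bs\ell\cdot\bs e}q^{\bs\ell\cdot|\bs\lambda|}p^{\bs\ell\cdot|\bs\nu|}G^*[\mathcal A_{\bs\lambda,\bs\nu}].
\]
By \eqref{exchange} and the polarization of \eqref{balance},
\[
G^*[\mathcal A_{\bs\lambda,\bs\nu}]=s^{B(|\bs\lambda|,|\bs\nu|)}G^*[\mathcal A_{\emptyset,\emptyset}]\,G^*[\mathcal A_{\bs\lambda,\emptyset}-\mathcal A_{\emptyset,\emptyset}]\,G^*[\mathcal A_{\emptyset,\bs\nu}-\mathcal A_{\emptyset,\emptyset}].
\]
For $\bs\nu=\emptyset$ we have $Y_a=s\frac{1-s^{N_a}}{1-s}+(q-1)s^{N_a}V_a$. Expanding and comparing with \eqref{U2} gives
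\[
(1-s)(\mathcal A_{\bs\lambda,\emptyset}-\mathcal A_{\emptyset,\emptyset})=(q-1)U_{\bs\lambda}(q,s).
\]
Since $\Gamma(qx)=\theta(x;p)\Gamma(x)$ and $U_{0,0}=0$, it follows that $G^*[\mathcal A_{\bs\lambda,\emptyset}-\mathcal A_{\emptyset,\emptyset}]=W_{\bs\lambda}(q,s;p)$. In the same way the last factor is $W_{\bs\nu}(p,s;q)$.

Finally, with $F_n:=\prod_{j=1}^n\Gamma(s^j)$, telescoping yields
\[
G^*[\mathcal A_{\emptyset,\emptyset}]=\prod_{a=0}^{k-1}\frac{F_{N_a}F_m}{F_{N_{a+1}}}=\frac{F_cF_m^k}{F_{N_k}},\qquad\text{while}\qquad\mathcal M=\frac{F_{N_k}F_1^{k-1}}{F_{m+c}F_{m+1}^{k-1}}.
\]
Their product is $(\Gamma(s)/\Gamma(s^r))^{k-1+c}$. Inserting this into \eqref{defJ} completes the proof.
\end{proof}

\subsection{The specialization $t=q$}

\begin{corollary}\label{special}
Let $(p,q)$ be Diophantine, $s=p^{1/r}$, and $|u|<1$. Then every $W_{\bs\lambda}(q,s;p)$ is regular at this value of $s$, and
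\[
\coeff_{\bs\ell}\mathcal I_c=\frac{q^{\bs\ell\cdot\bs e}}{(q;q)_\infty^{2(k-1+c)}}\sum_{\bs d\geq\bs0}q^{\bs\ell\cdot\bs d}Z_{\bs d}\left(q,p^{\frac1r};p\right),
\]
with absolute convergence.
\end{corollary}

\begin{proof}
We put $s=p^{1/r}e^{i\varphi}$ in Proposition \ref{factor} and let $\varphi\to0^+$. The function $\theta(q^ns^j;p)$ vanishes at $\varphi=0$ only if $n=0$ and $r\mid j$, and for $j\neq0$ this zero is simple. So $W_{\bs\lambda}(q,s;p)$ is regular by Lemma \ref{qfree}.

Now consider $W_{\bs\nu}(p,s;q)$. By \eqref{hook}, the arguments in its denominator become non-zero rational powers of $p$, at which $\theta(\,\cdot\,;q)$ does not vanish. Suppose that $\bs\nu\neq\emptyset$, and let $a$ be maximal with $\nu^{(a)}\neq\emptyset$. The term $s^mH(\nu^{(a)},\emptyset)$ in \eqref{U1} contributes the factor $\theta(s^r/p;q)$ to the numerator. Hence $W_{\bs\nu}(p,s;q)\to0$. Moreover $(p;p)_\infty\Gamma(p)=(q;q)_\infty$, so the termwise limit is as claimed.

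To justify it, we bound $\Phi_{\bs\lambda,\bs\nu}/\Phi_{\emptyset,\emptyset}$ uniformly in $\varphi$. We have $|1-s^jp^{n_1}q^{n_2}|\geq|1-p^{n_1+j/r}q^{n_2}|$. This is $\gg R^{-2}$ unless the factor equals $1-e^{ij\varphi}$, and each gamma function has at most one such factor. By what was just shown, these exceptional factors together are $O(1)$ as $\varphi\to0$. Lemma \ref{growth} applies to the others and gives the bound \eqref{decay} uniformly in $\varphi$. The result follows by dominated convergence.
\end{proof}

\section{Jacobi forms at torsion points and the proof of Theorem \ref{main3}}

For nested $\bs\lambda$, let
\[
\mathcal W_{\bs\lambda}(z_1,z_2;\tau):=\prod_{n,j}\vartheta(nz_1+jz_2;\tau)^{U_{n,j}},\qquad\mathcal Z_{\bs d}:=\sum_{|\bs\lambda|=\bs d}\mathcal W_{\bs\lambda}.
\]
By Lemma \ref{qfree}, these functions can be restricted to $z_2=\frac1r$ and to $z_2=\frac\tau r$, and the restrictions are meromorphic in $z_1$. Put $L(\bs d):=rd_0+2m(d_1+\dots+d_{k-1})$.

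\begin{lemma}\label{modular}
Let $p=e^{2\pi i\tau}$, $q=e^{2\pi iz_1}$, and $s=e^{2\pi iz_2}$. Then $Z_{\bs d}(q,s;p)=e^{\pi iL(\bs d)z_2}\mathcal Z_{\bs d}(z_1,z_2;\tau)$. The function $\mathcal Z_{\bs d}$ has period one in $z_1$, and
\begin{equation}\label{torsion}
Z_{\bs d}\left(q,p^{\frac1r};p\right)=q^{\frac{Q(\bs d)}r}\mathcal Z_{\bs d}\left(\frac{z_1}\tau,\frac1r;-\frac1\tau\right).
\end{equation}
\end{lemma}

\begin{proof}
We compute the moments of $U_{\bs\lambda}$ from \eqref{U2}. Since $U_{\bs\lambda}(q,1)=0$, we have $\sum U_{n,j}=\sum nU_{n,j}=\sum n^2U_{n,j}=0$.

At $q=1$, a box in row $i$ of $\lambda^{(a)}$ contributes $(s^{r-i}-s^i)+(s^{r+i-1}-s^{1-i})$ if $a\geq1$. It contributes $s^r-1$ if $a=0$, because then $c=i=1$. Thus
\begin{equation}\label{binomials}
U_{\bs\lambda}(1,s)\text{ is a sum of binomials }s^{r-j}-s^j\quad(j\in\Z).
\end{equation}
We read off $\sum jU_{n,j}=L(\bs d)$, and $(r-j)^2-j^2=r(r-2j)$ gives $\sum j^2U_{n,j}=rL(\bs d)$. Differentiating \eqref{U2} once in $s$ and once in $q$ at $q=s=1$, we get (with $d_k:=0$)
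\[
\sum njU_{n,j}=\sum_{a=0}^{k-1}\bigg((d_{a+1}-d_a)d_a+\sum_{(i,j)\in\lambda^{(a)}}\big(m_a(j-1)-mj\big)\bigg)=-Q(\bs d).
\]

The first two claims now follow from \eqref{jacobi} and \eqref{thetatrans}, which also give the weight zero Jacobi transformation
\[
\mathcal Z_{\bs d}\left(\frac{z_1}\tau,\frac{z_2}\tau;-\frac1\tau\right)=e^{\frac{\pi i}\tau\left(rL(\bs d)z_2^2-2Q(\bs d)z_1z_2\right)}\mathcal Z_{\bs d}(z_1,z_2;\tau).
\]
Taking $z_2=\frac\tau r$ yields \eqref{torsion}.
\end{proof}

\begin{proposition}\label{rigid}
For $\tau\in i\R_{>0}$, we have $\mathcal Z_{\bs d}(z_1,\frac1r;\tau)=E(\bs d)$ identically in $z_1$.
\end{proposition}

\begin{proof}
We first show independence of $z_1$. Fix $p=e^{2\pi i\tau}\in(0,1)$ and $s=p^{1/r}$. The prefactor and the integrand in \eqref{index} are holomorphic in $q^{1/2}$ near $0$. Therefore
\[
\psi_{\bs\ell}(q):=q^{-\bs\ell\cdot\bs e}(q;q)_\infty^{2(k-1+c)}\coeff_{\bs\ell}\mathcal I_c
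\]
is meromorphic in $q^{1/2}$ near $0$. Let $q_0$ be small with $(p,q_0)$ Diophantine, and put $E_{\bs d}(q_0):=\mathcal Z_{\bs d}\big(\frac{\log q_0}{\log p},\frac1r;-\frac1\tau\big)$. By Corollary \ref{special} and Lemma \ref{modular},
\begin{equation}\label{puiseux}
\psi_{\bs\ell}(q)=\sum_{\bs d\geq\bs0}E_{\bs d}(q_0)\,q^{\frac{Q(\bs d)}r+\bs\ell\cdot\bs d}\qquad\text{for }q=q_0,\ pq_0,\ p^2q_0,\dots.
\end{equation}
The exponents lie in $\frac1r\Z$ and tend to infinity, and the series converges absolutely at $q_0$. So both sides are meromorphic in $q^{1/(2r)}$ near $0$. They agree on a sequence tending to $0$, so they have the same Laurent coefficients.

Given $\bs d$, we can choose $\bs\ell$ such that no other $\bs d'$ gives the same exponent in \eqref{puiseux}. To see this, take the entries of $\bs\ell$ in $[K,2K]$ with $K\geq1$ (keeping $\ell_0=0$ if $c=0$). Since $Q\geq0$, any competing $\bs d'$ satisfies $\sum_ad'_a\leq2\sum_ad_a+Q(\bs d)$. These finitely many $\bs d'$ exclude finitely many hyperplanes, which miss some lattice point of the box once $K$ is large. Hence $E_{\bs d}(q_0)$ is a Laurent coefficient of $\psi_{\bs\ell}$, and so does not depend on $q_0$. By the identity theorem, $\mathcal Z_{\bs d}(z_1,\frac1r;-\frac1\tau)$ is constant in $z_1$. This holds for all $\tau\in i\R_{>0}$.

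Next we show that the constant is independent of $\tau$, by letting $z_1\to0$ in each $\mathcal W_{\bs\lambda}(z_1,\frac1r;\tau)$. If $\sum_{r\mid j}U_{0,j}>0$, then this function is zero. So suppose that $\sum_{r\mid j}U_{0,j}=0$. By \eqref{binomials} and $\vartheta(1-z;\tau)=\vartheta(z;\tau)$, the product of the factors with $r\nmid j$ tends to one. If $r\mid j$ and $z_2=\frac1r+\varepsilon$, then $\vartheta(nz_1+jz_2;\tau)=\pm\vartheta(nz_1+j\varepsilon;\tau)$. The exponents of those factors with $n=0$ add up to zero. By \eqref{binomials}, so do the exponents of those with $n\neq0$. Letting $\varepsilon\to0$ and then $z_1\to0$, the powers of $\vartheta'(0;\tau)$ cancel, and we obtain a rational number independent of $\tau$.

To find the constant, we take $z_1$ real and irrational and let $\tau\to i\infty$. With $\xi:=e^{2\pi i/r}$, Lemma \ref{modular} shows that the constant is
\[
e^{-\frac{\pi i}rL(\bs d)}Z_{\bs d}(q,\xi;0)=(-1)^{d_0}\xi^{d_1+\dots+d_{k-1}}Z_{\bs d}(q,\xi;0).
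\]
By Lemma \ref{strip} and $\xi^m=\xi^{-1}$, the logarithm of the generating function of these numbers is
\[
\sum_{n\geq1}\frac1n\bigg(c\sum_{b=0}^{k-1}(-T_0\cdots T_b)^n+\sum_{j=1}^m\xi^{jn}\sum_{1\leq a\leq b\leq k-1}(T_a\cdots T_b)^n\bigg).
\]
The sum $\sum_{j=1}^m\xi^{jn}$ equals $r-1$ if $r\mid n$, and $-1$ otherwise. So this is the logarithm of \eqref{defE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
For $s>0$ and Diophantine $(p,q)$, combine Corollary \ref{special}, \eqref{torsion}, and Proposition \ref{rigid}. Such points are dense among the positive real points of \eqref{schur}. Both sides are holomorphic in $(s^{1/2},q^{1/2})$ on this connected domain, so they agree everywhere.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

The series in both theorems converge absolutely and locally uniformly for $|q|<1$. Indeed, the weights $\mu$ of $\chi_\Lambda$ satisfy $|\mu|\leq|\Lambda|$, so the term indexed by $\Lambda$ is at most $|q|^{m(\Lambda,\rho)}$ times a polynomial in $\Lambda$. It therefore suffices to compare Fourier coefficients for $0<q<1$. We identify $(\ell_1,\dots,\ell_{k-1})$ with $\mu=\sum_{a\geq1}\ell_a\omega_a$, so that
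\begin{equation}\label{elle}
\bs\ell\cdot\bs e=m(\mu,\rho)+\frac{ck}2\big(\ell_0+(\mu,\omega_1)\big).
\end{equation}

\subsection{Kostant false theta functions}
For $h$ in the maximal torus of $\mathrm{SL}_k(\mathbb C)$, let $A_\gamma(h):=\sum_{w\in S_k}\sgn(w)h^{w\gamma}$, so that $\chi_\Lambda=A_{\Lambda+\rho}/A_\rho$. Set
\[
S_\mu(h):=\sum_{\Lambda\in P_+}\operatorname{mult}_\Lambda(\mu)\,q^{\frac r2\left(|\Lambda+\rho|^2-|\rho|^2-|\mu|^2\right)}A_{\Lambda+\rho}(h).
\]
Let $\mathcal K$ be Kostant's partition function. We insert Kostant's multiplicity formula $\operatorname{mult}_\Lambda(\mu)=\sum_w\sgn(w)\mathcal K(w(\Lambda+\rho)-\mu-\rho)$ and use the antisymmetry of $A_\gamma$ in $\gamma$. This gives
\begin{equation}\label{kostant}
S_\mu(h)=q^{r(\mu,\rho)}\sum_\beta\mathcal K(\beta)\,q^{\frac r2|\beta|^2+r(\mu+\rho,\beta)}A_{\mu+\rho+\beta}(h),
\end{equation}
where $\beta$ runs over the non-negative integral combinations of simple roots. Expansions of this kind appear in \cite{BM,CM}. For $k=3$ and $h=q^{-\rho}$, this is the computation of \cite[Proposition 3.2]{BKMZ}.

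\begin{lemma}\label{match}
Let $n\in\N_0$, with $n=0$ if $c=0$, and put $\rho_n:=\rho+n\omega_1$. Then
\[
(-1)^nq^{\binom{n+1}2+(\mu+\rho,\rho_n)-r(\mu,\rho)}S_\mu\left(q^{-\rho_n}\right)=\sum_{\substack{\bs d\geq\bs0\\d_0=n}}E(\bs d)\,q^{\frac{Q(\bs d)}r+\sum_{a\geq1}\ell_ad_a}.
\]
\end{lemma}

\begin{proof}
Identify $(d_1,\dots,d_{k-1})$ with $\delta=\sum_{a\geq1}d_a\alpha_a$, and let $\gamma_w:=\rho_n-w\rho_n$. The coefficient of $T_0^n$ in the first product of \eqref{defE} is $(-1)^n$ times the complete symmetric polynomial of degree $n$ in $1,T_1,T_1T_2,\dots,T_1\cdots T_{k-1}$. By Weyl's character formula for the highest weight $n\omega_1$, the coefficient of $T_0^n$ in \eqref{defE} is therefore
\[
(-1)^n\sum_{w\in S_k}\sum_\beta\sgn(w)\mathcal K(\beta)\bs T^{r\beta+\gamma_w}.
\]
We have $Q(\bs d)=r\binom{n+1}2+\frac12|\delta|^2+(r\rho-\rho_n,\delta)$ and $\frac12|\gamma_w|^2=(\rho_n,\gamma_w)$. For $\delta=r\beta+\gamma_w$, this gives
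\[
\frac{Q(\bs d)}r+(\mu,\delta)=\binom{n+1}2+\frac r2|\beta|^2+r(\mu+\rho,\beta)+(\mu+\rho,\rho_n)-(\mu+\rho+\beta,w\rho_n).
\]
Summing over $w$ and $\beta$ and comparing with \eqref{kostant} proves the lemma.
\end{proof}

\subsection{Comparing the coefficients}

\begin{proof}[Proof of Theorem \ref{main1}]
By Weyl's denominator formula,
\[
q^{-(\Lambda,\rho)}\prod_{\alpha>0}\left(1-q^{(\Lambda+\rho,\alpha)}\right)=q^{|\rho|^2}A_{\Lambda+\rho}\left(q^{-\rho}\right).
\]
So the coefficient of $\bs\zeta^\mu$ on the right-hand side of the theorem is $(q;q)_\infty^{2-2k}q^{|\rho|^2}S_\mu(q^{-\rho})$. By Lemma \ref{match} with $n=0$ and \eqref{elle}, this is the series in Theorem \ref{main3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $x:=y^{-k}$, so that $h^\gamma=q^{-(\gamma,\rho)}\big(q^{-\frac k2}x\big)^{-(\gamma,\omega_1)}$ for $\gamma\in P$. We take the coefficient of $\bs\zeta^\mu$ on both sides and multiply it by $x^{(\mu,\omega_1)}$. The left-hand side becomes $\sum_{\ell_0}x^{-\ell_0}\coeff_{\bs\ell}\mathcal I_1$. Since
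\[
A_\rho(h)=h^\rho\big(q^{1-\frac k2}x;q\big)_{k-1}\prod_{j=1}^{k-1}(q;q)_{j-1},
\]
the right-hand side becomes
\[
\mathcal R(x):=\frac{x^{(\mu,\omega_1)}h^{-\rho}S_\mu(h)}{(q;q)_\infty^{2k-2}\,\theta\big(q^{1-\frac k2}x;q\big)}.
\]

We compute $\oint_{|x|=1}\mathcal R(x)x^{\ell_0}\frac{dx}{2\pi ix}$ by inserting \eqref{kostant} and integrating term by term. Each term is a Laurent polynomial in $x$ divided by the theta function. Its only poles in $0<|x|\leq1$ are at $x=q^{\frac k2+n}$ with $n\geq0$, because $A_\rho$ divides $A_{\mu+\rho+\beta}$. On the circles $|x|=q^{j+\frac14}$ it decays faster than any power of $x$ as $j\to\infty$. So its integral is the sum of its residues.

At $x=q^{\frac k2+n}$ we have $h=q^{-\rho_n}$, and the residue of $\theta(q^{1-\frac k2}x;q)^{-1}\frac{dx}x$ is $(-1)^nq^{\binom{n+1}2}(q;q)_\infty^{-2}$. The resulting sum over $n$ and $\beta$ converges absolutely, since the quadratic part $\frac12B$ of $Q$ is positive definite. Hence
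\[
\oint_{|x|=1}\mathcal R(x)x^{\ell_0}\frac{dx}{2\pi ix}=\frac1{(q;q)_\infty^{2k}}\sum_{n\geq0}(-1)^nq^{\binom{n+1}2+\left(\frac k2+n\right)(\ell_0+(\mu,\omega_1))+(\rho,\rho_n)}S_\mu\left(q^{-\rho_n}\right).
\]
By Lemma \ref{match} and \eqref{elle}, this is the series in Theorem \ref{main3}, that is, $\coeff_{\bs\ell}\mathcal I_1$.
\end{proof}

\begin{remark}
The paper \cite{ASS} also contains quivers with orthogonal and symplectic gauge groups, which we do not treat. Our argument rests on the Gaussian decay \eqref{decay} in the determinants $\prod_ix_{a,i}$, and these have no counterpart for such groups.
\end{remark}

\end{document}
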